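\documentclass[11pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{\large Convex hulls and compact formulations for concave submodular minimization under cardinality and matroid constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $f$ be concave and let $a\ge0$. We consider the epigraph of $f(a^\top x)$ over the binary vectors with at most $k$ ones. Its convex hull has been described for equal weights, and for two weights when $k=2$. We describe it for all $f$, $a$ and $k$, using $nk$ additional variables and inequalities that are separated by sorting. Our main theorem then gives formulations of polynomial size, for far more general constraints. For every matroid and every rational concave quadratic function of fixed rank, the convex hull of the epigraph is a projection of polynomially many scaled copies of the matroid polytope, linked by polynomially many linear constraints. For the mean-risk term $\sqrt{a^\top x}$ the same holds up to an additive error $\eps$, with size polynomial in the input length and $\log(1/\eps)$. The error cannot be removed: for explicit integer weights, every exact linear formulation of the cardinality-constrained mean-risk hull has exponential size.
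\end{abstract}

\section{Introduction}
A function $g$ on the subsets of $\{1,\dots,n\}$ is \emph{submodular} if $g(S)+g(T)\ge g(S\cap T)+g(S\cup T)$ for all $S$ and $T$. Such functions usually enter an integer program as one component among many, and one then wants a linear description of the convex hull of the epigraph. Edmonds \cite{Edm} found this description for the unconstrained case. No tractable analogue is expected under constraints, since a cardinality constraint already makes minimization hard \cite{SF}.

Models of risk and of economies of scale mostly use functions of the form $f(a^\top x)$, with $f:\R_+\to\R$ concave and $a\in\R^n_+$. The choice $f(t)=\sqrt t$ gives mean-risk optimization \cite{AN}. With a cardinality constraint, the relevant set is
\[
\mathcal P^m_k=\Big\{(w,x)\in\R\times\{0,1\}^n:\ w\ge f(a^\top x),\ \sum_{i=1}^n x_i\le k\Big\},
\]
where $m$ counts the distinct entries of $a$, called weights. One can minimize $c^\top x+w$ over $\mathcal P^m_k$ in polynomial time. This remains true over any matroid, and for concave functions of a fixed number of linear forms \cite{HT,Onn}. Fixed-rank binary quadratic optimization is a well-known instance \cite{AFLS}. These algorithms enumerate the vertices of a low-dimensional projection that depends on $c$. They do not supply a formulation, which must serve all $c$ at once. In general, a problem solvable in polynomial time need not have any linear formulation of polynomial size \cite{Rot17}.

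The closest earlier work is that of Yu and Ahmed \cite{YA} and of Yu and K\"u\c{c}\"ukyavuz \cite{YK}. The former describe $\conv(\mathcal P^1_k)$. The latter obtain three families of facets of $\conv(\mathcal P^2_k)$, and describe $\conv(\mathcal P^2_2)$ under a condition on the weights. They suggest that polynomial solvability may signal a tractable description for general $m$ and $k$, and they leave this open. Qian, Li, Chen and Dai \cite{QLCD} recently found the convex hull when the cardinality constraint is replaced by generalized upper bounds.

For other feasible sets, one can approximate $f$ by a piecewise linear function and apply disjunctive programming \cite{Bal}. For the square root, accuracy $\eps$ requires $\Omega(\eps^{-1/2})$ pieces, which is exponential in the number of correct digits. Ben-Tal and Nemirovski \cite{BN} approximate the second-order cone with size logarithmic in $1/\eps$, but in the present setting this captures only the continuous relaxation. Dey and Khajavirad \cite{DK} convexify quadratics in which one convex square is coupled to other variables, a structure that we also use. Their conic formulation is exponential in the number of coupled variables.

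\subsection{Our contributions}
First, Theorem \ref{thm:hull} describes $\conv(\mathcal P^m_k)$ explicitly, in an extended space, for every concave $f$, all weights and all $k$.

Second, our main result, Theorem \ref{thm:main}, turns the reason for polynomial solvability into a compact formulation. It applies to every $0/1$ polytope that is defined by inequalities with small integer coefficients and whose low-dimensional projections have few vertices. All matroid polytopes qualify. The formulation is exact for concave quadratics of fixed rank. For $(a^\top x)^p$ with $0<p<1$, and for analytic, strongly concave functions of a fixed number of linear forms, it has accuracy $\eps$ and size polynomial in $\log(1/\eps)$. In particular, we obtain linear programs of polynomial size for cardinality constraints, laminar constraints and spanning trees. To our knowledge, these bounds are new even for a single cardinality constraint.

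Third, Theorem \ref{thm:lower} shows that an exact linear formulation for $\sqrt{a^\top x}$ may need $\Omega\big((n/k)^{k/2}/n\big)$ inequalities.

\subsection{Outline}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:hull} describes $\conv(\mathcal P^m_k)$. Section \ref{sec:flow} constructs a flow formulation, from which Section \ref{sec:compact} derives the main theorem. Section \ref{sec:lower} proves the lower bound, and Section \ref{sec:conclude} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $[n]=\{1,\dots,n\}$. Throughout, $X\subseteq\{0,1\}^n$ is non-empty and $P=\conv(X)$. For $F:X\to\R$, let
\[
\mathcal P(F,X)=\{(w,x)\in\R\times X:\ w\ge F(x)\}.
\]
By linear programming duality,
\begin{equation}\label{eq:minorant}
\conv(\mathcal P(F,X))=\{(w,x)\in\R\times P:\ w\ge\pi(x)\text{ for every affine }\pi\text{ with }\pi\le F\text{ on }X\}.
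\end{equation}
An \emph{$\eps$-relaxation} of this hull is a convex set $\mathcal R$ that contains it, such that $(w+\eps,x)$ lies in the hull for every $(w,x)\in\mathcal R$. A $0$-relaxation is the hull itself.

\subsection{Extended polymatroid inequalities (EPIs)}
Let $V$ be finite, let $\alpha\in\R^V_+$, and let $f$ be concave with $f(0)=0$. For a permutation $\delta$ of $V$, put $A_0=0$ and $A_l=\alpha_{\delta_1}+\dots+\alpha_{\delta_l}$. The associated EPI is
\begin{equation}\label{eq:epi}
w\ge\sum_{l=1}^{|V|}\big[f(A_l)-f(A_{l-1})\big]z_{\delta_l}.
\end{equation}
For binary $z$, its right-hand side is at most $f(\alpha^\top z)$ \cite{Edm}. Equality holds when the support of $z$ is an initial segment of $\delta$.

\subsection{Extended formulations}
A \emph{linear formulation} of a set is a linear system whose solutions project onto that set. Let $\widehat P=\{(t,tx):t\ge0,\ x\in P\}$. A \emph{$P$-formulation} may also contain constraints requiring a vector of linear forms to lie in $\widehat P$. In both cases, the \emph{size} is the number of variables and constraints.

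Since $P$ is bounded, homogenizing a linear formulation of $P$ gives one of $\widehat P$. Hence, if $P$ has a linear formulation of size $r$, then a $P$-formulation of size $s$ gives a linear formulation of size $O(rs)$.

Our bounds involve two parameters of $X$. The first is the integer $\Delta\ge1$ below.

\begin{assumption}\label{ass}
There is a finite set $\Sigma$ of affine functions such that
\[
P=\{x\in\aff(X):\sigma(x)\ge0\text{ for all }\sigma\in\Sigma\},
\]
and $\sigma(X)\subseteq\{0\}\cup[1,\Delta]$ for all $\sigma\in\Sigma$.
\end{assumption}

The set $\Sigma$ may be exponentially large. The second parameter, $\nu_d$, is the largest number of vertices of an image of $P$ under a linear map to $\R^{d+1}$. The following bounds are known \cite{Edm,Onn}.

\begin{lemma}\label{lem:matroid}
If $X$ consists of the independent sets, or of the bases, of a matroid, then Assumption \ref{ass} holds with $\Delta=n$, and $\nu_d=O(n^{2d})$ for fixed $d$.
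\end{lemma}
\begin{proof}
The non-negativity and rank inequalities describe $P$ within $\aff(X)$ \cite{Edm}. Their slacks on $X$ are integers in $[0,n]$.

Let $T:\R^n\to\R^{d+1}$ be linear. Each vertex of $T(P)$ is the unique maximizer for an open set of directions $u$. The greedy solution for the objective $T^\top u$ depends only on the signs of its entries and of their pairwise differences. These signs are constant on each region cut out by at most $\binom{n+1}2$ hyperplanes through the origin of $\R^{d+1}$, and there are $O(n^{2d})$ regions.
\end{proof}

\section{Full Description of $\conv(\mathcal P^m_k)$}\label{sec:hull}
The sets of size at most $k$ are not closed under union, but their vectors of prefix counts are closed under maximum and minimum. This is the lattice of the Gale order \cite{Gale}. We observe that, once the weights are sorted, the objective stays submodular on this lattice. The threshold argument of Lov\'asz \cite{Lov} then applies; see \cite{TRX} for its use on lattice families.

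Assume that $f(0)=0$ and $a_1\ge\dots\ge a_n\ge a_{n+1}:=0$. Let $V=[n]\times[k]$ and $\alpha_{ij}=a_i-a_{i+1}\ge0$. The variable $z_{ij}$ will indicate that $x_1+\dots+x_i\ge j$. With the constants $z_{i0}=1$ for $i\ge0$ and $z_{0j}=0$ for $j\ge1$, consider
\begin{align}
z_{i-1,j}\le z_{ij}&\le z_{i-1,j-1}, &&(i,j)\in V,\label{eq:order}\\
x_i&=\sum_{j=1}^k(z_{ij}-z_{i-1,j}), &&i\in[n].\label{eq:link}
\end{align}
Note that \eqref{eq:order} implies $0\le z\le1$.

\begin{lemma}\label{lem:count}
Equations \eqref{eq:link} map the binary solutions of \eqref{eq:order} onto the binary vectors with at most $k$ ones. They also imply $a^\top x=\alpha^\top z$.
\end{lemma}
\begin{proof}
Let $s_i=\sum_{j=1}^kz_{ij}$, so that $s_0=0$ and $x_i=s_i-s_{i-1}$. Summation by parts gives $a^\top x=\sum_i(a_i-a_{i+1})s_i=\alpha^\top z$.

By \eqref{eq:order}, $z_{ij}\le z_{i-1,j-1}\le z_{i,j-1}$. Thus a binary solution has $z_{ij}=1$ exactly when $j\le s_i$, where $s_i\in\{0,\dots,k\}$. For vectors of this form, \eqref{eq:order} is equivalent to $s_{i-1}\le s_i\le s_{i-1}+1$ for all $i$. This proves the first claim.
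\end{proof}

\begin{theorem}\label{thm:hull}
For every concave $f$ with $f(0)=0$, every $a\in\R^n_+$ and every $k\in[n]$, the set $\conv(\mathcal P^m_k)$ is the projection onto $(w,x)$ of the system \eqref{eq:order}, \eqref{eq:link} and the EPIs \eqref{eq:epi} for all permutations of $V$. At any $z$ satisfying \eqref{eq:order}, a permutation that sorts $z$ in descending order gives an EPI with largest right-hand side.
\end{theorem}
\begin{proof}
The projection is convex. It contains $\mathcal P^m_k$ by Lemma \ref{lem:count} and the validity of the EPIs.

Conversely, let $(x,z)$ satisfy \eqref{eq:order} and \eqref{eq:link}. For $t\in(0,1]$, set $z^t_{ij}=1$ if $z_{ij}\ge t$, and $z^t_{ij}=0$ otherwise. This operation preserves \eqref{eq:order}, so \eqref{eq:link} maps $z^t$ to a binary vector $x^t$ with at most $k$ ones. Moreover, $z=\int_0^1z^t\,dt$ and $x=\int_0^1x^t\,dt$.

The right-hand side of every EPI at $z$ is therefore at most
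\[
\int_0^1f(\alpha^\top z^t)\,dt=\int_0^1f(a^\top x^t)\,dt.
\]
If $\delta$ sorts $z$, then the support of every $z^t$ is an initial segment of $\delta$, and equality holds. This proves the second claim. If $w$ satisfies this EPI, then $(w,x)$ lies on or above a convex combination of the points $(f(a^\top x^t),x^t)\in\mathcal P^m_k$.
\end{proof}

At most $mk$ of the numbers $\alpha_{ij}$ are non-zero, so separation requires sorting at most $mk$ entries.

\begin{example}
Let $f(t)=-t^2$, $a=(3,2,1)$, $k=2$ and $x=(\frac23,\frac23,\frac23)$. The EPIs in the original variables give only $w\ge-24$. Constraints \eqref{eq:order} and \eqref{eq:link} force $z_{31}=z_{32}=z_{21}=1$, $z_{11}=\frac23$, $z_{22}=\frac13$ and $z_{12}=0$. The sorted EPI gives $w\ge-\frac{50}3$, which is the average of $f$ over the three pairs.
\end{example}

\begin{remark}
The points $x^t$ depend only on $z$. Hence, for several functions $f_h(a_h^\top x)$ whose weight vectors are sorted by a common order, one copy of \eqref{eq:order} and \eqref{eq:link} and the EPIs of each function describe the joint convex hull.
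\end{remark}

\section{A Multiscale Flow Formulation}\label{sec:flow}
Theorem \ref{thm:hull} uses exponentially many inequalities, and it relies on the lattice structure. We now take a different route. A concave function of $d$ linear forms is the minimum of its tangents, which are indexed by a parameter $\lambda\in\R^d$. The validity of an inequality thus becomes the non-negativity of a function $\Gamma(\lambda,x)$ that is convex in $\lambda$ and affine in $x$. We construct one system of polynomial size that certifies this non-negativity.

The construction borrows the linearization of products \cite{SA}, flow formulations of dynamic programs \cite{MRC}, and perfect hashing modulo a small prime \cite{FKS}. The main new step is the truncation in Lemma \ref{lem:trunc}, which makes the remaining hash collisions harmless.

\subsection{The formulation}
Fix $d\ge1$, and suppose that Assumption \ref{ass} holds. Let $D\ge2$, $L\ge1$, $\kappa\ge1$ and $\nu\ge\nu_d$ be integers, and let $\Omega=[-1,2]^d$. We call a function \emph{regular} if it has the form
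\[
\Gamma(\lambda,x)=\psi(\lambda)+c^\top x+\lambda^\top Bx,
\]
where $c\in\R^n$ and $B\in\R^{d\times n}$ are arbitrary, and $\psi$ is a polynomial of degree at most $D$ satisfying
\begin{equation}\label{eq:hess}
\mu I\preceq\nabla^2\psi\preceq\kappa\mu I\quad\text{on }\Omega,\text{ for some }\mu>0.
\end{equation}
Define
\[
R=2^d\binom{D+d}{d},\qquad \theta=(R+1)d\kappa,\qquad C=2\cdot6^d(n+1)\Delta.
\]
Let $b$ be the least power of two with $b^2\ge2(C+1)$. Let $K=\lceil b^d\nu(\sqrt{8\theta}+2)^d\rceil$, and let $\Pi$ be the set of the first $K^2L^2\log_2b$ primes. The set of digits is $\mathcal E=\{0,\dots,b-1\}^d$, and the grid is $\Lambda=[0,1)^d\cap b^{-L}\Z^d$.

A polynomial $E(\lambda,x)$ is \emph{multi-affine} if it is affine in the vector $x$ and has degree at most one in each $\lambda_j$. Let $\mathcal F$ be the space of polynomials $\phi(\lambda)+E(\lambda,x)$ with $\deg\phi\le D$ and $E$ multi-affine. Its dimension is at most $R+2^d(n+1)$. It is preserved by the substitutions
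\[
(S_eH)(\lambda,x)=H\big((e+\lambda)/b,\,x\big),\qquad e\in\mathcal E.
\]
Our variables are linear functionals $y$ on $\mathcal F$, each stored as its values on the monomials.

For $v\in\{0,1\}^d$, let $\omega_v(\lambda)=\prod_j\lambda_j^{v_j}(1-\lambda_j)^{1-v_j}$. For $\beta\in\Z^d_+$ with $\sum_j\beta_j\le D$, let $T_\beta(\lambda)=\prod_jT_{\beta_j}(2\lambda_j-1)$ be the corresponding product of Chebyshev polynomials. Let $\mathcal M$ be the convex cone of functionals $y$ such that
\begin{equation}\label{eq:local}
\big(y(\omega_v),y(\omega_vx_1),\dots,y(\omega_vx_n)\big)\in\widehat P\ \text{ for all }v,
\qquad |y(T_\beta)|\le y(1)\ \text{ for all }\beta.
\end{equation}
Evaluation at any point of $[0,1]^d\times X$ belongs to $\mathcal M$.

For each $q\in\Pi$, form a layered network with nodes $(i,\rho)$, where $0\le i\le L$ and $\rho\in(\Z/q\Z)^d$. For each digit $e$, an arc leads from $(i-1,\rho)$ to $(i,b\rho+e)$. It carries a variable $y^q_{i,\rho,e}\in\mathcal M$. All networks share one more variable $y\in\mathcal M$.

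Define the inflows by $y^q_{0,0}=y$ and $y^q_{0,\rho}=0$ for $\rho\ne0$. For $i\ge1$, let $y^q_{i,\rho}$ be the sum of the variables on the arcs entering $(i,\rho)$. For all $q$ and $\rho$, and all $H$ in a basis of $\mathcal F$, we impose
\begin{align}
y^q_{i-1,\rho}(H)&=\sum_{e\in\mathcal E}y^q_{i,\rho,e}(S_eH),\qquad i\in[L],\label{eq:conserve}\\
y^q_{L,\rho}(H)&=y^q_{L,\rho}\big(H(0,\cdot)\big).\label{eq:terminal}
\end{align}
Let $\mathcal Y$ be the projection of this system onto $y$.

The $j$-th prime is $O(j\log j)$. For fixed $d$, we therefore have a $P$-formulation of the cone $\mathcal Y$ whose size is polynomial in $n,\Delta,\nu,D,\kappa$ and $L$. Its coefficients are rational and computable in time polynomial in these parameters.

\begin{proposition}\label{prop:key}
The cone $\mathcal Y$ has the following properties.
\begin{enumerate}
\item[(i)] It contains the evaluation at every point of $\Lambda\times X$.
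\item[(ii)] If $\Gamma$ is regular and non-negative on $\Omega\times X$, then $y(\Gamma)\ge0$ for all $y\in\mathcal Y$.
\end{enumerate}
\end{proposition}

\begin{remark}
Reading $\lambda$ digit by digit gives an exponentially large tree of subcubes. Each network merges the subcubes whose indices agree modulo $q$. A given $\Gamma$ comes close to zero on only a few subcubes of each level, and some $q$ keeps these apart. Flow from unrelated subcubes can still enter their nodes. Truncation limits the resulting loss at level $i$ to a multiple of $b^{-2i}$, and the surplus at level $i-1$ pays for it.
\end{remark}

\subsection{Proof of Proposition \ref{prop:key}}
We first identify functions whose non-negativity is already certified by $\mathcal M$.

\begin{lemma}\label{lem:local}
Let $H=\phi+E$, where $\deg\phi\le D$, $E$ is multi-affine, and $|\phi|\le\gamma$ on $[0,1]^d$. If $H\ge(R+1)\gamma$ on $[0,1]^d\times X$, then $y(H)\ge0$ for all $y\in\mathcal M$.
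\end{lemma}
\begin{proof}
We have $E\ge R\gamma$ on $[0,1]^d\times X$, and
\[
E(\lambda,x)-R\gamma=\sum_v\omega_v(\lambda)\,[E(v,x)-R\gamma].
\]
Each bracket is affine in $x$ and non-negative on $P$. The first condition in \eqref{eq:local} thus gives $y(E)\ge R\gamma\,y(1)$.

Write $\phi=\sum_\beta c_\beta T_\beta$. By orthogonality, $|c_\beta|$ is at most $2^d$ times the mean of $|\phi T_\beta|$ under the product arcsine distribution. Hence $\sum_\beta|c_\beta|\le R\gamma$, and the second condition gives $y(\phi)\ge-R\gamma\,y(1)$.
\end{proof}

Now fix a regular $\Gamma=\psi+c^\top x+\lambda^\top Bx$ that is non-negative on $\Omega\times X$. After scaling, $\mu=1$ in \eqref{eq:hess}.

For $0\le i\le L$, a \emph{cell} of level $i$ is a cube $Q=b^{-i}(\zeta+[0,1]^d)$ with \emph{index} $\zeta\in\{0,\dots,b^i-1\}^d$. Its \emph{children} are the cells of level $i+1$ with indices $b\zeta+e$, $e\in\mathcal E$. The cell of level $0$ is $Q_0=[0,1]^d$. We write $2Q$ and $3Q$ for the cubes concentric with $Q$ that have twice and three times its side. Then $3Q\subseteq\Omega$ for every cell $Q$, and $3Q'\subseteq2Q$ for every child $Q'$ of $Q$. Put
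\[
\tau_i=\theta b^{-2i}.
\]

\begin{lemma}\label{lem:trunc}
Let $Q$ be a cell of level $i$. Suppose that $H-\psi$ is multi-affine and $H\ge0$ on $3Q\times X$. Then there is $H'$ such that $H'-\psi$ is multi-affine and
\[
\min\{H,\tau_i\}\le H'\le\min\{H,C\tau_i\}\quad\text{on }2Q\times X.
\]
\end{lemma}
\begin{proof}
For each corner $v$ of $3Q$, the affine function $H(v,\cdot)$ is non-negative on $P$. By the theorems of Farkas and Carath\'eodory,
\[
H(v,x)=\sum_{l=0}^nu_{vl}\,\sigma_{vl}(x)\quad\text{for }x\in X,
\qquad\text{with }u_{vl}\ge0,\ \sigma_{vl}\in\Sigma\cup\{1\}.
\]
Let $\eta_v(\lambda)$ be the multilinear interpolation weights of the corners of $3Q$. They sum to one, are non-negative on $3Q$, and reproduce every polynomial of degree at most one in each $\lambda_j$. On $2Q$, each of the $d$ factors of $\eta_v$ is at least $1/6$, so $\eta_v\ge6^{-d}$.

Put $r(\lambda)=\sum_v\eta_v(\lambda)\psi(v)-\psi(\lambda)$. For $x\in X$,
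\[
H(\lambda,x)=\sum_{v,l}\eta_v(\lambda)\,u_{vl}\,\sigma_{vl}(x)-r(\lambda).
\]
Since $\sum_v\eta_v(\lambda)v=\lambda$, Taylor's theorem and \eqref{eq:hess} give, on $3Q$,
\[
0\le r(\lambda)\le\frac\kappa2\sum_v\eta_v(\lambda)\|v-\lambda\|^2\le\frac\kappa2\cdot\frac{d\,(3b^{-i})^2}4\le\tau_i.
\]
Define
\[
H'(\lambda,x)=\sum_{v,l}\eta_v(\lambda)\min\{u_{vl},\,2\cdot6^d\tau_i\}\,\sigma_{vl}(x)-r(\lambda).
\]
Then $H'-\psi$ is multi-affine. On $2Q\times X$ we have $H'\le H$ and $H'\le(n+1)\cdot2\cdot6^d\tau_i\Delta=C\tau_i$.

For the lower bound, fix $(\lambda,x)\in2Q\times X$. If $\sigma_{vl}(x)=0$ whenever $u_{vl}>2\cdot6^d\tau_i$, then $H'=H$ at this point. Otherwise some truncated term has $\sigma_{vl}(x)\ge1$, by Assumption \ref{ass}. That term is at least $2\tau_i$, so $H'\ge2\tau_i-r\ge\tau_i$.
\end{proof}

Apply Lemma \ref{lem:trunc} to $\Gamma$ on $Q_0$, and call the result $\Gamma_{Q_0}$. Given $\Gamma_Q$, which is non-negative on $2Q\times X$, apply the lemma to it on each child $Q'$, and call the result $\Gamma_{Q'}$. Since $\tau_i$ decreases with $i$, induction gives, for every cell $Q$ of level $i$,
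\begin{equation}\label{eq:sandwich}
\min\{\Gamma,\tau_i\}\le\Gamma_Q\le C\tau_i\quad\text{on }2Q\times X.
\end{equation}

Call a cell $Q$ of level $i$ \emph{active} if $\Gamma<\tau_i$ at some point of $Q\times X$. The parent of an active cell is active.

\begin{lemma}\label{lem:hash}
There is $q\in\Pi$ such that, for every $i\in[L]$, the children of the active cells of level $i-1$ have pairwise distinct indices modulo $q$.
\end{lemma}
\begin{proof}
For each vertex of the image of $P$ under $x\mapsto(c^\top x,Bx)$, choose a preimage in $X$. This gives a set $X'$ of at most $\nu$ points. For every $\lambda$, the minimum of $\Gamma(\lambda,\cdot)$ over $X$ is attained in $X'$.

Fix $x\in X'$, and suppose that $\Gamma(\cdot,x)<\tau_i$ at two points $\lambda,\lambda'\in Q_0$. Strong convexity gives
\[
0\le\Gamma\big(\tfrac{\lambda+\lambda'}2,x\big)\le\tau_i-\tfrac18\|\lambda-\lambda'\|^2,
\]
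so $\|\lambda-\lambda'\|\le\sqrt{8\theta}\,b^{-i}$. Such points therefore meet at most $(\sqrt{8\theta}+2)^d$ cells of level $i$. It follows that the active cells of any one level have at most $K$ children in total.

At most $LK^2$ pairs of indices have to be separated. For each pair, choose a non-zero coordinate of the difference. Its absolute value is below $b^L$, so it has fewer than $L\log_2b$ prime divisors. Hence some prime in $\Pi$ divides none of the chosen numbers.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
(i) Given $(\lambda,x)\in\Lambda\times X$, put
\[
\zeta_i=\lfloor b^i\lambda\rfloor,\qquad \xi_i=b^i\lambda-\zeta_i,\qquad e_i=\zeta_i-b\zeta_{i-1}\in\mathcal E.
\]
Let $y^q_{i,\rho,e}$ be the evaluation at $(\xi_i,x)$ if $\rho\equiv\zeta_{i-1}\pmod q$ and $e=e_i$, and let it be zero otherwise. Equations \eqref{eq:conserve} hold because $\zeta_0=0$, $\xi_0=\lambda$ and $\xi_{i-1}=(e_i+\xi_i)/b$. Equations \eqref{eq:terminal} hold because $\xi_L=0$.

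(ii) Write $H\trianglerighteq H'$ if $y(H)\ge y(H')$ for all $y\in\mathcal M$. For a cell $Q$ of level $i$ and index $\zeta$, let
\[
\widetilde\Gamma_Q(\lambda,x)=\Gamma_Q\big(b^{-i}(\zeta+\lambda),x\big).
\]
We claim that
\begin{align}
(C+1)\tau_i&\trianglerighteq\widetilde\Gamma_Q,\label{eq:A}\\
\widetilde\Gamma_Q&\trianglerighteq\tau_i/2&&\text{if $Q$ is not active},\label{eq:B}\\
S_e\widetilde\Gamma_Q&\trianglerighteq\widetilde\Gamma_{Q'}&&\text{if $Q'$ is the child with index }b\zeta+e.\label{eq:C}
\end{align}
Let $\phi(\lambda)$ be $\psi(b^{-i}(\zeta+\lambda))$ minus its first-order Taylor polynomial at $\lambda=0$. Then $\widetilde\Gamma_Q-\phi$ is multi-affine, and $|\phi|\le\gamma:=d\kappa b^{-2i}/2$ on $[0,1]^d$. By \eqref{eq:sandwich}, the two sides of \eqref{eq:A} and of \eqref{eq:B} differ by at least $\tau_i/2=(R+1)\gamma$ on $[0,1]^d\times X$. Lemma \ref{lem:local} proves both relations.

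In \eqref{eq:C}, the term $\psi$ cancels. The difference is multi-affine, and it is non-negative on $[0,1]^d\times X$ because $\Gamma_{Q'}\le\Gamma_Q$ on $Q'\times X$. So Lemma \ref{lem:local} applies with $\gamma=0$. The same argument gives $\Gamma\trianglerighteq\widetilde\Gamma_{Q_0}$.

Take $q$ from Lemma \ref{lem:hash}, and assign to each node of its network the function
\[
G_{i,\rho}=\begin{cases}
\widetilde\Gamma_Q,&\text{if an active cell $Q$ of level $i$ has index congruent to }\rho,\\
\tau_i/2,&\text{if there is no such cell.}
\end{cases}
\]
The cell in the first case is unique by Lemma \ref{lem:hash}. We show that every arc satisfies
\begin{equation}\label{eq:arc}
S_eG_{i-1,\rho}\trianglerighteq G_{i,b\rho+e}.
\end{equation}

\emph{Case 1.} No active cell of level $i-1$ has index congruent to $\rho$. The left-hand side is then the constant $\tau_{i-1}/2=b^2\tau_i/2\ge(C+1)\tau_i$. This dominates $\tau_i/2$, and by \eqref{eq:A} it dominates $\widetilde\Gamma_Q$ for every cell $Q$ of level $i$.

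\emph{Case 2.} An active cell $Q$ of level $i-1$ has index $\zeta\equiv\rho$. Let $Q'$ be its child with index $b\zeta+e$. If $Q'$ is active, then \eqref{eq:arc} is \eqref{eq:C}. Suppose it is not. Every active cell of level $i$ is a child of an active cell, so by Lemma \ref{lem:hash} none has index congruent to that of $Q'$. The right-hand side is thus $\tau_i/2$, and \eqref{eq:arc} follows from \eqref{eq:C} and \eqref{eq:B}.

Finally, take $y\in\mathcal Y$ together with its arc variables, and put $\Phi_i=\sum_\rho y^q_{i,\rho}(G_{i,\rho})$. From $\Gamma\trianglerighteq\widetilde\Gamma_{Q_0}$ and \eqref{eq:B} we get $y(\Gamma)\ge\Phi_0$. By \eqref{eq:conserve} and \eqref{eq:arc},
\[
\Phi_{i-1}-\Phi_i=\sum_{\rho,e}y^q_{i,\rho,e}\big(S_eG_{i-1,\rho}-G_{i,b\rho+e}\big)\ge0.
\]
Each $G_{L,\rho}(0,\cdot)$ is affine and non-negative on $X$, and each $y^q_{L,\rho}$ lies in $\mathcal M$. By \eqref{eq:terminal} and Lemma \ref{lem:local}, $\Phi_L\ge0$. Therefore $y(\Gamma)\ge0$.
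\end{proof}

\section{Compact Formulations}\label{sec:compact}
We can now state the main theorem. The polynomials in its size bounds depend only on the objects declared fixed.

\begin{theorem}\label{thm:main}
Let $X\subseteq\{0,1\}^n$ satisfy Assumption \ref{ass}, and let $0<\eps\le1/2$.
\begin{enumerate}
\item[(a)] Fix $d\ge1$. Let $F(x)=-x^\top Ax$, where $A$ is a rational positive semidefinite matrix of rank $d$. Then $\conv(\mathcal P(F,X))$ has a $P$-formulation of size polynomial in $n$, $\Delta$, $\nu_d$ and the encoding length of $A$.
\item[(b)] Fix $p\in(0,1)$. Let $F(x)=(a^\top x)^p$ with $a\in\R^n_+$, and let $U=1+\sum_ia_i$. Then an $\eps$-relaxation of $\conv(\mathcal P(F,X))$ has a $P$-formulation of size polynomial in $n$, $\Delta$, $\nu_1$ and $\log(U/\eps)$.
\item[(c)] Fix a real analytic function $f$ with negative definite Hessian on an open convex set $\mathcal O\subseteq\R^d$, and a compact set $\mathcal K\subset\mathcal O$. Let $F(x)=f(\ell(x))$, where $\ell$ is any affine map with $\ell(X)\subseteq\mathcal K$. Then an $\eps$-relaxation of $\conv(\mathcal P(F,X))$ has a $P$-formulation of size polynomial in $n$, $\Delta$, $\nu_d$ and $\log(1/\eps)$.
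\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first builds a formulation from regular functions that bound $F$ from above. The second supplies such functions.

\begin{lemma}\label{lem:glue}
Let $\eps\ge0$, and let $W_1,\dots,W_J$ be regular, with $W_j(\lambda,x)\ge F(x)$ on $\Omega\times X$. Suppose that for every $x\in X$ there are $j$ and $\lambda\in\Lambda$ with $W_j(\lambda,x)\le F(x)+\eps$. Then the projection onto $(\bar w,\bar x)$ of
\[
y_1,\dots,y_J\in\mathcal Y,\qquad\sum_jy_j(1)=1,\qquad
\bar x_i=\sum_jy_j(x_i)\ \ (i\in[n]),\qquad
\bar w\ge\sum_jy_j(W_j)-\eps
\]
is an $\eps$-relaxation of $\conv(\mathcal P(F,X))$.
\end{lemma}
\begin{proof}
Given $(w,x)\in\mathcal P(F,X)$, choose $j$ and $\lambda$ as in the hypothesis. Let $y_j$ be the evaluation at $(\lambda,x)$, and set the other functionals to zero. This is feasible by Proposition \ref{prop:key}(i). The projection is convex, so it contains the hull.

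Conversely, take any solution. Summing the first condition of \eqref{eq:local} over $v$ and $j$ gives $(1,\bar x)\in\widehat P$, so $\bar x\in P$. Let $\pi$ be affine with $\pi\le F$ on $X$. Each $W_j-\pi$ is regular and non-negative on $\Omega\times X$. By Proposition \ref{prop:key}(ii),
\[
\bar w+\eps\ge\sum_jy_j(W_j)\ge\sum_jy_j(\pi)=\pi(\bar x).
\]
The claim follows from \eqref{eq:minorant}.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $f$, $\mathcal O$ and $\mathcal K$ be as in Theorem \ref{thm:main}(c). There are integers $J$ and $\kappa$ and affine maps $s_1,\dots,s_J$, with $s_j(\Omega)\subseteq\nabla f(\mathcal O)$, that have the following property. For each $\eps\in(0,1/2]$, there are $D,L=O(\log(1/\eps))$ and polynomials $\psi_j$ of degree at most $D$ satisfying \eqref{eq:hess}, such that the functions
\[
V_j(\lambda,t)=s_j(\lambda)^\top t+\psi_j(\lambda)
\]
are at least $f(t)$ on $\Omega\times\mathcal O$. Moreover, for every $t\in\mathcal K$, some $j$ and some $\lambda\in[0,1)^d\cap2^{-L}\Z^d$ give $V_j(\lambda,t)\le f(t)+\eps$.
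\end{lemma}
\begin{proof}
The map $\nabla f$ is injective and has an invertible Jacobian. So $\nabla f(\mathcal O)$ is open, and the inverse map $t(s)$ is analytic. The function $f^\circ(s)=f(t(s))-s^\top t(s)$ is analytic, with positive definite Hessian $-[\nabla^2f(t(s))]^{-1}$. By concavity,
\[
f(t)\le s^\top t+f^\circ(s),\qquad\text{with equality for }s=\nabla f(t).
\]

For each $s^0\in\nabla f(\mathcal K)$, let $s(\lambda)=s^0+h(\lambda-\frac12\mathbf 1)$. Choose $h>0$ so small that $s(\Omega)\subset\nabla f(\mathcal O)$, and that the Taylor series of $f^\circ$ at $s^0$ converges geometrically on $s(\Omega)$, along with its second derivatives. Finitely many of the open cubes $s((0,1)^d)$ cover the compact set $\nabla f(\mathcal K)$. They define $s_1,\dots,s_J$.

Let $\psi_j$ be $\eps/4$ plus the Taylor polynomial of degree $D$ of $f^\circ\circ s_j$ at $\frac12\mathbf 1$. For a suitable $D=O(\log(1/\eps))$, we have on $\Omega$
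\[
0\le\psi_j-f^\circ\circ s_j\le\eps/2,\qquad
\tfrac12\nabla^2(f^\circ\circ s_j)\preceq\nabla^2\psi_j\preceq2\nabla^2(f^\circ\circ s_j).
\]
This gives $V_j\ge f$. It also gives \eqref{eq:hess}, with $\kappa$ independent of $\eps$.

For $t\in\mathcal K$, write $\nabla f(t)=s_j(\lambda^*)$ with $\lambda^*\in(0,1)^d$. The function $\lambda\mapsto s_j(\lambda)^\top t+f^\circ(s_j(\lambda))$ equals $f(t)$ at $\lambda^*$, and it is Lipschitz on $\Omega$, uniformly in $t\in\mathcal K$. For a suitable $L=O(\log(1/\eps))$, rounding $\lambda^*$ down to $2^{-L}\Z^d$ changes its value by at most $\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In each part we apply Lemma \ref{lem:glue} with $\nu=\nu_d$. Since $b$ is a power of two, $\Lambda$ contains $[0,1)^d\cap2^{-L}\Z^d$.

(a) Gaussian elimination gives $x^\top Ax=\sum_{j=1}^dg_j(u_j^\top x)^2$, with rationals $g_j>0$ and integer vectors $u_j$ of polynomial encoding length. After replacing $(g_j,u_j)$ by $(g_j/4,2u_j)$ polynomially many times, we have $\max_jg_j\le4\min_jg_j$. Take the least $L$ with $2^{L-1}>\max_j\|u_j\|_1$. Put $t_j=2^L\lambda_j-2^{L-1}$ and
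\[
W(\lambda,x)=\sum_jg_j\big(t_j^2-2t_j\,u_j^\top x\big)=F(x)+\sum_jg_j\big(t_j-u_j^\top x\big)^2.
\]
Then $W$ is regular with $D=2$ and $\kappa=4$, and $W\ge F$. For $x\in X$, equality holds at $\lambda_j=2^{-L}(u_j^\top x+2^{L-1})$, which is a point of $\Lambda$. So Lemma \ref{lem:glue} applies with $J=1$ and error zero.

(b) Apply Lemma \ref{lem:tangent} to $f(t)=t^p$, $\mathcal O=(0,\infty)$ and $\mathcal K=[1,4]$, with accuracy $\eps'=\eps/(2U)$. Let $l_0$ be the largest integer with $4^{pl_0}\le\eps/2$. For integers $l$ with $l_0\le l\le\log_4U$, define
\[
W_{jl}(\lambda,x)=4^{pl}\,V_j\big(\lambda,4^{-l}a^\top x\big).
\]
These are $O(\log(U/\eps))$ regular functions. They are at least $F(x)$ by homogeneity, and by continuity when $a^\top x=0$.

If $a^\top x\ge4^{l_0}$, take $l=\lfloor\log_4a^\top x\rfloor$. Then some $j$ and $\lambda\in\Lambda$ give an error of at most $4^{pl}\eps'\le\eps$. If $a^\top x<4^{l_0}$, choose $j$ and $\lambda\in\Lambda$ with $V_j(\lambda,1)\le1+\eps'$. The slope $s_j(\lambda)$ is positive, so $W_{jl_0}(\lambda,x)\le4^{pl_0}(1+\eps')\le\eps$.

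(c) Take $W_j(\lambda,x)=V_j(\lambda,\ell(x))$, with $V_j$ from Lemma \ref{lem:tangent}.
\end{proof}

\begin{corollary}\label{cor:matroid}
Let $X$ consist of the independent sets, or of the bases, of any matroid. Then Theorem \ref{thm:main} holds with $\Delta$ and $\nu_d$ omitted from the size bounds. For uniform, partition, laminar, graphic and regular matroids, it gives linear formulations of polynomial size.
\end{corollary}
\begin{proof}
The first claim follows from Lemma \ref{lem:matroid}. The polytopes of uniform, partition and laminar matroids are defined by $O(n)$ constraints. Those of graphic matroids \cite{Mar} and of regular matroids \cite{AF} have linear formulations of polynomial size.
\end{proof}

The dependence on a formulation of $P$ is necessary. Indeed, $P$ is a projection of every $\eps$-relaxation, and some matroid polytopes need exponential size \cite{Rot13}. Thus, for every matroid, convexifying these objectives costs at most a polynomial factor more than convexifying the constraints alone.

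\begin{remark}
Given upper bounds on $\Delta$ and $\nu_d$, the formulation in (a) is rational and can be written down in polynomial time. The same holds in (b) for $p=1/2$ and rational $a$ and $\eps$, since $f^\circ(s)=1/(4s)$ and the maps $s_j$ can be chosen rational.
\end{remark}

\begin{remark}
Part (b) is accurate enough to distinguish any two objective values. Let $a$ and $c$ be integral. A non-zero difference of two values of $c^\top x+\sqrt{a^\top x}$ is an algebraic integer of degree at most four. If its absolute value is below one, then its conjugates have absolute value at most $5\sqrt U$. Its norm is a non-zero integer, so its absolute value is at least $(5\sqrt U)^{-3}$.

Take $\eps=(5\sqrt U)^{-3}/3$, which keeps the size polynomial. Any $\bar x$ that is optimal over the relaxation is then a convex combination of points of $X$, with weight at least $2/3$ on optimal ones. If the optimum is unique, rounding $\bar x$ recovers it.
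\end{remark}

\section{A Lower Bound for Exact Formulations}\label{sec:lower}
We now show that the error in Theorem \ref{thm:main}(b) is unavoidable. We adapt a dimension argument from algebraic complexity \cite{SS,BH}. It uses the theorem of Besicovitch \cite{Bes} that the square roots of distinct squarefree positive integers are linearly independent over $\mathbb Q$.

\begin{theorem}\label{thm:lower}
Let $k\in[n]$, $g=\lfloor n/k\rfloor+1$ and $f(t)=\sqrt t$. Let $a$ consist of the numbers $jg^i$, for $j\in[g-1]$ and $0\le i<k$, padded with zeros. Then every linear formulation of $\conv(\mathcal P^m_k)$, even with arbitrary real coefficients, has $\Omega(g^{k/2}/n)$ inequalities.
\end{theorem}

All these weights are below $g^k\le2^n$. For $k=\lfloor n/2\rfloor$, the bound is $2^{\Omega(n)}$.

\begin{proof}
Take a formulation with $r$ inequalities. Use its equations to eliminate auxiliary variables. Any remaining equation is trivial, because the hull is full-dimensional. Then keep only a maximal linearly independent set of auxiliary columns. The system becomes
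\[
\alpha w+Mx+Bu\ge h,
\]
with $r$ rows and at most $r$ auxiliary variables $u$. The hull contains no line, so $r\ge n+1$. The vector $\xi$ of all entries of $\alpha$, $M$, $B$ and $h$ therefore has at most $r(r+n+2)\le3r^2$ coordinates.

Let $\mathcal S$ be the set of primes below $g^k$, and let $s=|\mathcal S|$. For $q\in\mathcal S$, the expansion of $q$ in base $g$ gives a binary vector $x^q$ with at most $k$ ones and $a^\top x^q=q$. Since $x^q$ is a vertex of the cube, the least $w$ with $(w,x^q)$ in the hull is $\sqrt q$. By duality,
\[
\sqrt q=\max\{z^\top(h-Mx^q):\ z\ge0,\ z^\top\alpha=1,\ z^\top B=0\}.
\]
Apply Cramer's rule to an optimal basic solution. This gives $\sqrt q=N_q(\xi)/D_q(\xi)$, where $N_q$ and $D_q$ are polynomials of degree at most $r$ with integer coefficients, and $D_q(\xi)\ne0$.

For each $I\subseteq\mathcal S$, consider the polynomial
\[
\prod_{q\in I}N_q\prod_{q\in\mathcal S\setminus I}D_q.
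\]
Its value at $\xi$ is $\sqrt{\prod_{q\in I}q}$ times a non-zero factor that does not depend on $I$. By Besicovitch's theorem, these $2^s$ polynomials are linearly independent over $\mathbb Q$. They have degree at most $sr$ in at most $3r^2$ variables, so
\[
2^s\le(sr+1)^{3r^2}.
\]
If $r\ge2^n$ or $g^k=2$, there is nothing to prove. Otherwise $sr+1\le4^n$, and hence $s\le6nr^2$. Chebyshev's bound on the number of primes gives $s=\Omega(g^k/n)$. Therefore $r=\Omega(g^{k/2}/n)$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}
The convex hull studied by Yu and K\"u\c{c}\"ukyavuz \cite{YK} has an explicit extended description for all weights and all cardinality bounds. It has a linear formulation of polynomial size when $f$ is quadratic and the data are rational. For the square root, polynomial size achieves exponentially small error but cannot achieve exactness.

Theorem \ref{thm:main} is not limited to matroids. For source--sink paths in an acyclic digraph, $\Delta=1$ and $\nu_1=n^{O(\log n)}$ \cite{Gus}, so the mean-risk hull has $\eps$-relaxations of size $n^{O(\log n)}\log^{O(1)}(U/\eps)$.

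Theorem \ref{thm:hull} does not list the facets in the original variables. The exponents in Theorem \ref{thm:main} are large, and we make no claim about its computational performance. We also do not know whether the dependence on $\Delta$ can be removed, or whether the mean-risk hull has an exact conic formulation of polynomial size. The proof of Theorem \ref{thm:lower} applies only to linear systems.

\begin{thebibliography}{99}\small
\bibitem{AFLS} K. Allemand, K. Fukuda, T. M. Liebling and E. Steiner. A polynomial case of unconstrained zero-one quadratic optimization. \emph{Math. Program.} 91, 2001.
\bibitem{AF} M. Aprile and S. Fiorini. Regular matroids have polynomial extension complexity. \emph{Math. Oper. Res.} 47, 2022.
\bibitem{AN} A. Atamt\"urk and V. Narayanan. Polymatroids and mean-risk minimization in discrete optimization. \emph{Oper. Res. Lett.} 36, 2008.
\bibitem{Bal} E. Balas. Disjunctive programming: properties of the convex hull of feasible points. \emph{Discrete Appl. Math.} 89, 1998.
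\bibitem{BH} W. Baur and K. Halupczok. On lower bounds for the complexity of polynomials and their multiples. \emph{Comput. Complexity} 8, 1999.
\bibitem{BN} A. Ben-Tal and A. Nemirovski. On polyhedral approximations of the second-order cone. \emph{Math. Oper. Res.} 26, 2001.
\bibitem{Bes} A. S. Besicovitch. On the linear independence of fractional powers of integers. \emph{J. London Math. Soc.} 15, 1940.
\bibitem{DK} S. S. Dey and A. Khajavirad. A second-order cone representable class of nonconvex quadratic programs. arXiv:2508.18435, 2025.
\bibitem{Edm} J. Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, Gordon and Breach, 1970.
\bibitem{FKS} M. L. Fredman, J. Koml\'os and E. Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM} 31, 1984.
\bibitem{Gale} D. Gale. Optimal assignments in an ordered set: an application of matroid theory. \emph{J. Combin. Theory} 4, 1968.
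\bibitem{Gus} D. Gusfield. \emph{Sensitivity Analysis for Combinatorial Optimization}. PhD thesis, University of California, Berkeley, 1980.
\bibitem{HT} R. Hassin and A. Tamir. Maximizing classes of two-parameter objectives over matroids. \emph{Math. Oper. Res.} 14, 1989.
\bibitem{Lov} L. Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}, Springer, 1983.
\bibitem{Mar} R. K. Martin. Using separation algorithms to generate mixed integer model reformulations. \emph{Oper. Res. Lett.} 10, 1991.
\bibitem{MRC} R. K. Martin, R. L. Rardin and B. A. Campbell. Polyhedral characterization of discrete dynamic programming. \emph{Oper. Res.} 38, 1990.
\bibitem{Onn} S. Onn. Convex matroid optimization. \emph{SIAM J. Discrete Math.} 17, 2003.
\bibitem{QLCD} W. Qian, K. Li, W.-K. Chen and Y.-H. Dai. Polyhedral results for two classes of submodular sets with GUB constraints. arXiv:2601.18360, 2026.
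\bibitem{Rot13} T. Rothvo\ss. Some 0/1 polytopes need exponential size extended formulations. \emph{Math. Program.} 142, 2013.
\bibitem{Rot17} T. Rothvo\ss. The matching polytope has exponential extension complexity. \emph{J. ACM} 64, 2017.
\bibitem{SA} H. D. Sherali and W. P. Adams. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. \emph{SIAM J. Discrete Math.} 3, 1990.
\bibitem{SS} V. Shoup and R. Smolensky. Lower bounds for polynomial evaluation and interpolation problems. \emph{Comput. Complexity} 6, 1997.
\bibitem{SF} Z. Svitkina and L. Fleischer. Submodular approximation: sampling-based algorithms and lower bounds. \emph{SIAM J. Comput.} 40, 2011.
\bibitem{TRX} M. Tawarmalani, J.-P. P. Richard and C. Xiong. Explicit convex and concave envelopes through polyhedral subdivisions. \emph{Math. Program.} 138, 2013.
\bibitem{YA} J. Yu and S. Ahmed. Polyhedral results for a class of cardinality constrained submodular minimization problems. \emph{Discrete Optim.} 24, 2017.
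\bibitem{YK} Q. Yu and S. K\"u\c{c}\"ukyavuz. Strong valid inequalities for a class of concave submodular minimization problems under cardinality constraints. \emph{Math. Program.} 201, 2023. arXiv:2103.04398.
\end{thebibliography}

\end{document}
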